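\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Minimal reduced models for slow relaxation observed in noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many state variables are needed to predict a slowly relaxing system from noisy measurements. The signal is an arbitrary mixture of decaying exponentials of bounded mass, and the noise is white with variance $\sigma^2$. The smallest worst-case mean square prediction error at time $n$ is asymptotic to $\sigma^2\log^2n/(2\pi^2n)$. We prove that filters with a linear, time-varying state update have a sharp threshold at dimension
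\[
\frac{2\log(1+\sqrt2)}{\pi^2}\,\log n .
\]
Above it they come arbitrarily close to the optimal error. Below it they lose a constant factor, even with a nonlinear readout. With a fixed number $L$ of states, the best error from time $N$ onward has order $N^{-2L/(2L+1)}$. Our filters are built from Hausdorff means, and have the universal filter of Venkataramani, Venkataramani and Restrepo as a limiting case. We also solve the noisy linear prediction problem for their random model of oil evaporation.

\medskip
\noindent\textbf{Keywords:} dimension reduction, slow relaxation, sloppy models, minimax prediction, Hausdorff means, oil spills
\end{abstract}

\tableofcontents

\section{Introduction}

A dissipative system with a spectral gap soon forgets all but its slowest modes, and these modes provide a reduced model. Many systems have no useful gap. Glasses relax through a very broad distribution of rates \cite{amir}, and spilled crude oil loses its components one after another over many decades of time \cite{fingas}. The observed quantity is then a mixture of exponentials. Such mixtures are \emph{sloppy} \cite{waterfall}: the individual rates cannot be recovered from data, although the mixture itself may be quite predictable.

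Venkataramani, Venkataramani and Restrepo \cite{vvr} studied model reduction in this setting. They solved the Yule--Walker equations for a predictor that uses the last $L$ measurements. This gave a time-dependent \emph{asymptotic filter}, which converges to a \emph{universal filter} with binomial coefficients. They formulated the prediction problem with measurement noise, but analyzed it with the noise set to zero. The distinction matters, because the universal filter is a high order difference. With six taps it multiplies the noise variance by $923$.

Our goal is to find the optimal reduced models when noise is present. We ask how well the next value can be predicted from the entire history, and how far that history can be compressed without loss of accuracy. We answer both questions, with exact leading constants, for the worst case over all mixtures and for the random mixtures of \cite{vvr}.

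The closest earlier work on the first question is that of Brown and Grabovsky \cite{bg} on extrapolating completely monotone functions. For an associated Hardy space problem, they show that an $L^2(0,1)$ uncertainty $\epsilon$ produces an uncertainty $\sim(\sqrt2/\pi)\epsilon|\log\epsilon|$ at the endpoint. Setting $\epsilon=\sigma/\sqrt n$ and squaring gives our minimax error, as the theory of Donoho \cite{donoho} would suggest. The constant $1/(2\pi^2)$ is therefore due in substance to them. Their extremal solution uses all the data, and they do not consider recursive prediction.

The second question has been studied in related settings. Spectral filtering \cite{hsz} represents driven symmetric linear systems over a horizon $T$, to accuracy $1/T$, by $O(\log^2T)$ features. A recent extension \cite{rah} has a lower bound in terms of the number of unstable or otherwise exceptional modes. For stationary processes with algebraic memory, Song \cite{song} proves that time-invariant predictors need $\Theta(\log^2(1/\epsilon))$ states for excess error $\epsilon$, with unmatched constants. Recursions with a rate proportional to $1/t$ underlie the HiPPO-LegS memory \cite{hippo}, which has a noise-aware variant \cite{unhippo}. These works do not determine the dimension needed for minimax prediction. Our main contribution is to find this dimension, with a lower bound that allows arbitrary time dependence of the filter.

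The proofs draw on several classical ideas: Hausdorff means \cite{hardy}, Rice integrals \cite{fs}, rational approximation through logarithmic potentials \cite{gr}, the link between state dimension and past--future correlations \cite{akaike}, and phase space localization \cite{daub}.

Section~\ref{sec:model} describes the system, and Sec.~\ref{sec:filters} defines the reduced models and states the results. We construct the filters in Sec.~\ref{sec:haus} and prove that their dimension is minimal in Sec.~\ref{sec:lower}. Section~\ref{sec:oil} treats the evaporation of oil, and Sec.~\ref{sec:disc} discusses what remains open. Three calculations are deferred to the appendices.

\section{A Slowly Relaxing Mixture with Noisy Measurements}\label{sec:model}

Consider species with concentrations obeying $\partial_tc_i=-\alpha_ic_i$, where $\alpha_i\ge0$. We sample a positive combination of the concentrations at times $n\tau$. Labeling each species by $x=e^{-\alpha\tau}$ and normalizing the initial mass, we obtain
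\begin{equation}\label{eq:model}
M_n=\int_{[0,1]}x^n\,d\mu(x),\qquad \mu\ge0,\quad\mu([0,1])\le1 .
\end{equation}
We call every such $\mu$ \emph{admissible}. Nothing is assumed about the number of species or the distribution of their rates. The measurements are
\[
Y_n=M_n+\sigma\gamma_n,\qquad n=0,1,2,\dots,
\]
where $\sigma>0$ is fixed and the $\gamma_n$ are independent standard normal variables.

A predictor $\bar M_n$ is a measurable function of $Y_0,\dots,Y_{n-1}$. Its worst-case error, and the minimax error, are
\[
r_n=\sup_\mu\mathbb E(\bar M_n-M_n)^2,\qquad r_n^*=\inf_{\bar M_n}r_n .
\]
For a linear predictor $\bar M_n=\sum_{k<n}h_{n,k}Y_k$, the bias is $-\int p_n\,d\mu$, where
\begin{equation}\label{eq:p}
p_n(x)=x^n-\sum_{k<n}h_{n,k}x^k .
\end{equation}
Consequently,
\begin{equation}\label{eq:bv}
r_n\le\sigma^2\|h_n\|^2+\max_{[0,1]}|p_n|^2 .
\end{equation}
The universal filter of \cite{vvr} has $p_n(x)=x^{n-L}(x-1)^L$. Its bias is $O(n^{-L})$, but its variance is $\sigma^2\big(\binom{2L}L-1\big)$ at all times. We need to make both terms in \eqref{eq:bv} small.

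\section{Dimension Reduction and Filtering}\label{sec:filters}

\subsection{Filters and their dimension}

By a \emph{filter of dimension $L_n$} we mean a recursion
\begin{equation}\label{eq:filter}
Z_0=0,\qquad Z_{n+1}=A_nZ_n+B_nY_n,\qquad\bar M_n=F_n(Z_n),\qquad Z_n\in\R^{L_n}.
\end{equation}
The matrices $A_n,B_n$ are deterministic and otherwise arbitrary. The \emph{readout} $F_n$ is any measurable function. This class contains Kalman filters, and it contains every function of the last $L$ measurements, such as the universal, asymptotic and harmonic filters of \cite{vvr}. Storing the whole history corresponds to $L_n=n$. Define
\[
\ell^*=\frac{2\log(1+\sqrt2)}{\pi^2}=0.1786\ldots
\]

\begin{theorem}\label{thm:main}
The minimax error satisfies $r_n^*\sim\sigma^2\log^2n/(2\pi^2n)$ as $n\to\infty$. Moreover:
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is a filter with linear readouts, not depending on $\sigma$, such that
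\[
L_n\le(\ell^*+\epsilon)\log n\quad\text{and}\quad r_n\le(1+\epsilon)r_n^*\qquad\text{for all large }n.
\]
\item[(b)] For every $\ell<\ell^*$ there are $\eta>0$ and $R>1$ with the following property for all large $N$. Every filter with $L_N\le\ell\log N$ has $r_n\ge(1+\eta)r_n^*$ for some $n\in[N,RN]$.
\end{enumerate}
\end{theorem}

A window of times is necessary in (b), since one state suffices to evaluate a linear predictor for a single prescribed time. When the dimension cannot grow, the loss is a power of time.

\begin{theorem}\label{thm:fixed}
Fix $L\ge1$. There are constants $c,C>0$, depending on $L$ and $\sigma$, such that for all large $N$,
\[
cN^{-2L/(2L+1)}\le\inf\ \sup_{n\ge N}r_n\le CN^{-2L/(2L+1)},
\]
where the infimum is over filters of dimension at most $L$.
\end{theorem}

Table~\ref{tab} collects these results. Below, $c$ and $C$ denote positive constants that may change from line to line.

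\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Filter & Dimension & Worst-case error\\
\midrule
Any filter with $L$ taps & $L$ & at least $\sigma^2/(L+4\pi^2\sigma^2)$\\
Best filter for $n\ge N$ & $L$ & of order $N^{-2L/(2L+1)}$\\
Any filter below threshold & $\ell\log n$, $\ell<\ell^*$ & at least $(1+\eta)r_n^*$ infinitely often\\
Algorithm II & $(\ell^*+\epsilon)\log n$ & at most $(1+\epsilon)r_n^*$ eventually\\
Entire history & $n$ & $r_n^*\sim\sigma^2\log^2n/(2\pi^2n)$\\
\bottomrule
\end{tabular}
\caption{Dimension and accuracy of the filters considered in this paper.}\label{tab}
\end{table}

\subsection{Testing a filter on one family of mixtures}

As in \cite{donoho}, we bound the error from below using one-parameter families of signals. Let $\Pi_n$ be the orthogonal projection of $\R^n$ onto the row space of the linear map $(Y_0,\dots,Y_{n-1})\mapsto Z_n$.

\begin{lemma}\label{lem:vt}
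Let $\nu\ne0$ be a signed measure on $[0,1]$ with total variation $\|\nu\|$ and moments $f_k$, and put $f=(f_0,\dots,f_{n-1})$. Every filter satisfies
\[
r_n\ge\frac{f_n^2}{\sigma^{-2}\|\Pi_nf\|^2+4\pi^2\|\nu\|^2}.
\]
\end{lemma}

\begin{proof}
Put $a=1/(2\|\nu\|)$. The measures $a|\nu|+\theta\nu$, $|\theta|\le a$, are admissible, and along this family $M_n$ equals a constant plus $\theta f_n$. The predictor is a function of $\Pi_nY$, a Gaussian shift with Fisher information $\sigma^{-2}\|\Pi_nf\|^2$. Give $\theta$ the prior density $a^{-1}\cos^2(\pi\theta/2a)$, whose Fisher information is $\pi^2/a^2$. The van Trees inequality \cite{gl} states that, for a smooth prior vanishing at its endpoints, the Bayes mean square error for $\theta$ is at least the reciprocal of the sum of these two informations.
\end{proof}

Taking $\nu=\delta_1$ gives the first row of Table~\ref{tab}. In particular, no choice of coefficients makes a filter with a fixed number of taps consistent in the worst case.

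\section{Hausdorff Filters}\label{sec:haus}

\subsection{Scale-invariant recursions}

The natural memory time of a slowly relaxing system is proportional to its age. Hausdorff means have this property exactly, in discrete time. Let
\[
E(z)=1-\sum_{l=1}^L\frac{c_l}{z+\beta_l},\qquad\re\beta_l\ge1,
\]
be a rational function that is real on the real axis. Put $K(s)=\sum_lc_ls^{\beta_l-1}$, so that $\int_0^1K(s)s^z\,ds=1-E(z)$.

\medskip
\noindent\textbf{Algorithm I: The Hausdorff filter of $E$}
\begin{enumerate}
\item For each $\beta\in\{\beta_1,\dots,\beta_L\}$, set $U_0^\beta=0$ and update
\begin{equation}\label{eq:U}
U_{n+1}^\beta=\frac{n+1}{n+1+\beta}\Big(U_n^\beta+\frac{Y_n}{n+\beta}\Big).
\end{equation}
\item Predict $\bar M_n=E(n)^{-1}\sum_lc_lU_n^{\beta_l}$, or $\bar M_n=0$ if $E(n)=0$. \qed
\end{enumerate}

Conjugate poles give conjugate states, so the real dimension is $L$. The weight of $Y_k$ in $U_n^\beta$ is
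\begin{equation}\label{eq:weight}
\frac1{k+\beta}\prod_{j=k+1}^n\frac j{j+\beta}=\int_0^1\binom nks^k(1-s)^{n-k}s^{\beta-1}\,ds .
\end{equation}
Hence $E(n)h_{n,k}=\int_0^1\binom nks^k(1-s)^{n-k}K(s)\,ds$ for $k<n$. The Bernstein polynomials appearing here are nonnegative, sum to one, and each integrate to $1/(n+1)$. Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:var}
\|h_n\|^2\le\frac{\|K\|^2}{(n+1)E(n)^2},\qquad|1-E(n)|\le\frac{\|K\|}{\sqrt{2n+1}},
\end{equation}
where $\|K\|$ is the norm in $L^2(0,1)$. The same integral with $k=n$ equals $1-E(n)$. By the binomial theorem,
\begin{equation}\label{eq:bias}
E(n)\,p_n(1-v)=(1-v)^n-\int_0^1K(s)(1-sv)^n\,ds=\sum_{j=0}^n\binom nj(-v)^jE(j).
\end{equation}
If the zeros of $E$ are $0,1,\dots,L-1$ and its poles tend to infinity, the ratios $E(j)/E(n)$ tend to $\binom jL/\binom nL$. Then \eqref{eq:bias} gives $p_n(x)\to x^{n-L}(x-1)^L$, and we recover the universal filter. Finite poles allow the noise to be averaged.

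Two numbers control the performance of the filter:
\[
V_E=\sum_lc_l,\qquad\Delta_E=|E(0)|+\max_{d=\pm1/2}\int_\R|E(d+i\xi)|e^{-\pi|\xi|/2}\,d\xi .
\]

\begin{proposition}\label{prop:haus}
Suppose that $|E(z)|\le1$ for $\re z\ge-1/2$. Then $\|K\|^2\le V_E$. For $n\ge1$ with $2n+1>V_E$, and an absolute constant $C$,
\[
r_n\le\Big(1-\sqrt{\frac{V_E}{2n+1}}\Big)^{-2}\Big[\frac{\sigma^2V_E}{n+1}+C\big(\Delta_E+e^{-\sqrt n}\big)^2\Big].
\]
\end{proposition}

\begin{proof}
On the line $z=-\frac12+i\xi$ we have $|1-E|^2\le2\re(1-E)$. The Plancherel theorem for the Mellin transform gives
\[
\|K\|^2=\frac1{2\pi}\int|1-E|^2\,d\xi\le\frac1\pi\int\re(1-E)\,d\xi=\sum_lc_l .
\]
In Appendix~\ref{app:rice} we show that \eqref{eq:bias} is at most $C(\Delta_E+e^{-\sqrt n})$ in modulus for $0\le v\le1$. The result follows from \eqref{eq:bv} and \eqref{eq:var}.
\end{proof}

\subsection{Filters of fixed dimension}

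We can now prove Theorem~\ref{thm:fixed}. For the upper bound, take
\[
E(z)=\prod_{l=1}^L\frac{z+\frac12}{z+\frac12+l\alpha},\qquad\alpha=N^{1/(2L+1)}.
\]
For $\re z\ge-\frac12$ we have $|E|\le\min(1,|z+\frac12|^L\alpha^{-L})$. Thus $V_E=\alpha L(L+1)/2$ and $\Delta_E\le C\alpha^{-L}$. Proposition~\ref{prop:haus} gives $r_n\le C(\alpha/N+\alpha^{-2L})$ for all $n\ge N$, as required.

For the lower bound, consider any filter with $L_N\le L$. Take $\nu=\sum_{j=0}^La_j\delta_{e^{-j/N}}$, whose moments are $f_k=P(e^{-k/N})$ with $P(y)=\sum_ja_jy^j$. There are $L+1$ coefficients, so we can arrange that $\sum|a_j|=1$ and that the input $f_0,\dots,f_{N-1}$ produces $Z_N=0$.

Let $m=\lceil N^{2L/(2L+1)}\rceil$, and let $n$ maximize $|f_k|$ over $N\le k\le N+m$. The corresponding points $e^{-k/N}$ include $L+1$ points separated by at least $cm/N$. Lagrange interpolation of $P$ at these points gives $1\le C|f_n|(N/m)^L$. Since $Z_n$ is a linear function of $Z_N,Y_N,\dots,Y_{n-1}$, we also have $\|\Pi_nf\|^2\le mf_n^2$. Lemma~\ref{lem:vt} yields
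\[
r_n\ge\big(m/\sigma^2+C(N/m)^{2L}\big)^{-1}\ge cN^{-2L/(2L+1)} .\qquad\qed
\]

\subsection{Placing the poles and zeros}

Suppose that we want a bias of about $e^{-\Lambda/2}$, with $\Lambda$ large. The definition of $\Delta_E$ suggests asking for
\[
\log|E(-\tfrac12+i\xi)|\approx-\tfrac\Lambda2\,\psi(\xi/\Omega),\qquad\psi(y)=\max(1-|y|,0),\qquad\Omega=\Lambda/\pi .
\]
The left side is the logarithmic potential of the zeros and poles of $E$. We therefore look for the charge that generates $\psi$. Define
\begin{equation}\label{eq:G}
G(z)=\frac1\pi\int_{-1}^1\frac{\psi(y)\,dy}{z-iy}=\frac1\pi\Big[2\arctan\frac1z-z\log(1+z^{-2})\Big],\qquad G'(z)=-\frac1\pi\log(1+z^{-2}).
\end{equation}
For $\re z>0$, the function $\re G$ is the Poisson integral of $\psi$. The charge density on the imaginary axis is thus proportional to $\log|1-y^{-2}|$, which changes sign at $|y|=1/\sqrt2$. It has the antiderivative $y\log|1-y^{-2}|+\log|(1+y)/(1-y)|$, so
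\begin{equation}\label{eq:area}
\int_{|y|<1/\sqrt2}\log|1-y^{-2}|\,dy=-\int_{|y|>1/\sqrt2}\log|1-y^{-2}|\,dy=4\log(1+\sqrt2)=2\pi^2\ell^* .
\end{equation}
This is the origin of $\ell^*$. The next lemma, proved in Appendix~\ref{app:charge}, moves the charge off the axis and discretizes it.

\begin{lemma}\label{lem:design}
Let $0<\epsilon<1/12$. There are a number $0<\kappa\le\ell^*+\epsilon$, a circle $\mathcal C$ in the open left half-plane, and conjugation-invariant probability measures $m_a,m_b$ on $\mathcal C$ with the following property.

Let $\Lambda\to\infty$ and $L\sim\kappa\Lambda$. Let $(a_l)_{l\le L}$ and $(b_l)_{l\le L}$ be conjugation-invariant families, with the $b_l$ distinct. Suppose that all $a_l/\Omega$ and $b_l/\Omega$ lie within $o(1)$ of $\mathcal C$, and that their empirical distributions converge weakly to $m_a$ and $m_b$ respectively. Put
\[
E(z)=\prod_{l=1}^L\frac{z+\frac12-a_l}{z+\frac12-b_l}.
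\]
Then $V_E\sim\Lambda^2/(2\pi^2)$. For large $\Lambda$ we have $|E|\le1$ on $\re z\ge-\frac12$, and
\begin{equation}\label{eq:Esmall}
|E(d+i\xi)|e^{-\pi|\xi|/2}\le e^{-(1-2\epsilon)\Lambda/2}\quad(|d|\le\tfrac12,\ \xi\in\R),\qquad\Delta_E\le C\Lambda e^{-(1-2\epsilon)\Lambda/2}.
\end{equation}
\end{lemma}

Such families are obtained, for example, from quantiles of $m_a$ and $m_b$.

\subsection{One filter for all times}\label{sec:anytime}

We need $\Lambda$ slightly larger than $\log n$, so the design must change with time. Changing the zeros only changes the readout. A new pole, however, needs a new recursion \eqref{eq:U}, which must run for a while before it is used. We avoid doubling the dimension by replacing a few poles at a time.

\medskip
\noindent\textbf{Algorithm II: A nearly minimax filter}
\begin{enumerate}
\item Fix $\epsilon$ as in Lemma~\ref{lem:design} and an integer $q\ge1/\epsilon$. Epoch $j$ consists of the times with $j^2\le\log n<(j+1)^2$. Put $\Lambda_j=(1+3\epsilon)j^2$ and $\Omega_j=\Lambda_j/\pi$.
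\item Choose a \emph{bank} of $(1+o(1))\kappa\Lambda_j/q$ points $b$, in conjugate pairs, such that the $b/\Omega_j$ lie within $o(1)$ of $\mathcal C$ and have limiting distribution $m_b$. Take them to be distinct Gaussian integers, not used in the previous $q$ banks.
\item At the start of epoch $j$, start the recursions \eqref{eq:U} from zero for $\beta=\frac12-b$, with $b$ in bank $j$. Discard them after epoch $j+q$.
\item During epoch $j$, use the readout of Algorithm I for a function $E$ as in Lemma~\ref{lem:design}, with $\Lambda=\Lambda_j$ and with the $b_l$ taken from banks $j-q,\dots,j-1$. In the finitely many initial epochs where this is undefined, predict zero. \qed
\end{enumerate}

The last requirement in step 2 can be met because only $O(j^2)$ lattice points are occupied. A displacement of $O(j)=o(\Omega_j)$ always reaches a free conjugate pair. Since $\Omega_{j-q}/\Omega_j\to1$, the poles in step 4 satisfy the hypotheses of the lemma. At most $q+1$ banks are active at once, so
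\begin{equation}\label{eq:dim}
L_n\le(1+\epsilon)(1+3\epsilon)(\ell^*+\epsilon+o(1))\log n .
\end{equation}

Suppose first that all the recursions had been started at time zero. We have $(1-2\epsilon)(1+3\epsilon)\ge1+\epsilon/2$, so $\Delta_E^2=o(1/n)$ by \eqref{eq:Esmall}. Proposition~\ref{prop:haus} then gives
\begin{equation}\label{eq:upper}
r_n\le\big((1+3\epsilon)^2+o(1)\big)\frac{\sigma^2\log^2n}{2\pi^2n}.
\end{equation}

It remains to account for the late starts. A recursion used at time $n$ was started at a time $n_0$ with $\log(n/n_0)\ge\sqrt{\log n}$, and $c\log n\le\re\beta\le n_0$. For $j\ge n_0$ we have $|j/(j+\beta)|\le e^{-\re\beta/(2j)}$. By \eqref{eq:weight}, the omitted weights have total modulus at most
\[
n_0(n_0/n)^{\re\beta/2}\le n\exp\big(-c(\log n)^{3/2}\big).
\]
The poles are separated by at least one, and all poles and zeros are $O(\Lambda_j)$. Therefore $|c_l|\le(C\Lambda_j)^L=\exp(O(\log n\log\log n))$. The late starts thus change $h_n$ by less than $1/n$ in the $\ell^1$ norm for large $n$. They change $\sqrt{r_n}$ by at most $(1+\sigma)/n$, and \eqref{eq:upper} remains valid.

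Since $\epsilon$ is arbitrary, \eqref{eq:dim} and \eqref{eq:upper} will prove Theorem~\ref{thm:main}(a) once we have the matching lower bound on $r_n^*$.

\section{The Minimal Dimension}\label{sec:lower}

We compare every filter with the optimal filter for a scale-invariant random mixture. Fix a large integer $N$ and a parameter $0<\lambda\le N$, and put $s_0=N/\log N$. For weights $h_n\in\R^n$ with polynomial \eqref{eq:p}, define
\begin{equation}\label{eq:J}
J_n=\|h_n\|^2+\lambda\int_0^\infty e^{-2ws_0}p_n(e^{-w})^2\,dw .
\end{equation}
We will also need
\begin{equation}\label{eq:V}
S(\xi)=\frac{\pi\lambda}{\cosh\pi\xi},\qquad V(\lambda)=\frac1{2\pi}\int_\R\log(1+S(\xi))\,d\xi=\frac{\operatorname{arccosh}^2(\pi\lambda)}{2\pi^2}+\frac18 .
\end{equation}
For $\pi\lambda<1$, read $\operatorname{arccosh}^2$ as $-\arccos^2$. The closed form follows by differentiating in $\lambda$ and using $\int_\R(\cosh x+\cosh a)^{-1}dx=2a/\sinh a$.

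\begin{proposition}\label{prop:lower}
The following hold as $N\to\infty$, uniformly in the weights and in $0<\lambda\le N$.
\begin{enumerate}
\item[(i)] $NJ_N\ge(1-o(1))V(\lambda)$.
\item[(ii)] For each $\ell<\ell^*$ there are $\eta>0$, $R>1$ and $\lambda_0$ with this property. If $\lambda\ge\lambda_0$ and the matrix $(h_{n,k})_{n\ge N>k}$ has rank at most $\ell\log\lambda$, then $nJ_n\ge(1+\eta)V(\lambda)$ for some $n\in[N,RN]$.
\end{enumerate}
\end{proposition}

We first deduce Theorem~\ref{thm:main}, and then prove the proposition.

\subsection{Reduction to linear readouts}

Given any filter, let $h_n$ minimize \eqref{eq:J} over the range of $\Pi_n$. Let $\nu$ be the image of $\lambda e^{-2ws_0}p_n(e^{-w})\,dw$ under $x=e^{-w}$, and let $f_k$ be its moments. The normal equations say that $h_n=\Pi_nf$. Also, $f_n-h_n\cdot f$ equals the second term in \eqref{eq:J}. Hence
\[
f_n=J_n,\qquad\|\Pi_nf\|^2\le J_n,\qquad\|\nu\|^2\le\frac{\lambda J_n}{2s_0},
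\]
the last by Cauchy--Schwarz. Lemma~\ref{lem:vt} gives
\[
r_n\ge\frac{\sigma^2J_n}{1+2\pi^2\sigma^2\lambda/s_0}.
\]
Choose $\lambda=N/\log^2N$. Then the denominator tends to one, $\log\lambda\sim\log N$, and $V(\lambda)\sim\log^2N/(2\pi^2)$.

Part (i), applied to filters that store the whole history, gives $r_N^*\ge(1-o(1))\sigma^2\log^2N/(2\pi^2N)$. Together with Sec.~\ref{sec:anytime}, this proves the asymptotics of $r_n^*$ and Theorem~\ref{thm:main}(a).

For $n\ge N$, the state $Z_n$ depends on $Y_0,\dots,Y_{N-1}$ only through $Z_N$. The matrix $(h_{n,k})_{n\ge N>k}$ therefore has rank at most $L_N$. Part (ii), with a slightly larger $\ell$, proves Theorem~\ref{thm:main}(b) after decreasing $\eta$.

\subsection{Logarithmic time}

We pass to continuous time. For $n+s_0\le t<n+s_0+1$, set $K_t(s)=h_{n,k}$ when $k+s_0\le s<k+s_0+1$ and $0\le k<n$. Set $K_t(s)=0$ otherwise. Define
\begin{equation}\label{eq:Jc}
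\varepsilon_t(w)=e^{-wt}-\int_0^tK_t(s)e^{-ws}\,ds,\qquad\mathcal J(t)=\int_0^tK_t(s)^2\,ds+\lambda\int_0^\infty\varepsilon_t(w)^2\,dw .
\end{equation}
Direct substitution gives
\[
\varepsilon_t(w)=\frac{1-e^{-w}}w\,e^{-ws_0}p_n(e^{-w})+\Big[e^{-wt}-\int_{n+s_0}^{n+s_0+1}e^{-ws}\,ds\Big].
\]
The bracket has modulus at most $we^{-wn}$, so the triangle inequality yields
\begin{equation}\label{eq:transfer}
\sqrt{\mathcal J(t)}\le\sqrt{J_n}+\sqrt{\lambda/(4n^3)} .
\end{equation}

Now put $t_0=N+s_0$, $t=t_0e^u$ and $s=t_0e^{u'}$, and define
\[
\chi(u,u')=\sqrt{ts}\,K_t(s),\qquad\hat\chi_u(z)=\int_0^\infty\chi(u,u-y)e^{-zy}\,dy .
\]
In these variables the covariance is stationary:
\[
\lambda\sqrt{ts}\int_0^\infty e^{-w(t+s)}\,dw=\frac\lambda{2\cosh((u-u')/2)} .
\]
Its Fourier transform is $S$. Expanding the square in \eqref{eq:Jc}, we obtain
\begin{equation}\label{eq:spec}
t\mathcal J(t)=\frac1{2\pi}\int_\R\Big(|\hat\chi_u(i\xi)|^2+|1-\hat\chi_u(i\xi)|^2S(\xi)\Big)\,d\xi .
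\end{equation}

We complete the square using the Wiener--Hopf factor
\[
\Phi(z)=\exp\Big(\frac1{2\pi}\int_\R\frac{\log(1+S(y))}{z-iy}\,dy\Big),\qquad\re z>0 .
\]
The function $\log(1+S)$ is smooth, and all its derivatives decay exponentially. Hence $\Phi$ and $1/\Phi$ are bounded and continuous up to the imaginary axis. They satisfy $|\Phi(i\xi)|^2=1+S(\xi)$ and $\Phi(z)=1+V(\lambda)/z+O(|z|^{-2})$.

Put $D_u=(1-\hat\chi_u)\Phi-1$, which lies in the Hardy space $H^2$ of the right half-plane. The integrand in \eqref{eq:spec} equals
\[
|D_u|^2+2\re\big[(\Phi-1)-\hat\chi_u(\Phi-1)\big].
\]
Both $\hat\chi_u(\Phi-1)$ and $\Phi-1-V(\lambda)/(z+1)$ belong to $H^1$, so they integrate to zero along the axis. Therefore
\begin{equation}\label{eq:square}
t\mathcal J(t)=V(\lambda)+\frac1{2\pi}\int_\R|D_u(i\xi)|^2\,d\xi .
\end{equation}
This is the classical formula for the causal filtering error \cite{yj}, with its remainder retained. It holds for every square integrable $K_t$, by continuity.

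Since $V(\lambda)\ge c\min(\lambda,1)$ and $\lambda\le N$, the last term in \eqref{eq:transfer} is $o(\sqrt{V(\lambda)/n})$ for $n\ge N$. Taking $t=t_0\sim N$ proves Proposition~\ref{prop:lower}(i).

\subsection{What the state must remember}

For part (ii), put $\Lambda=\log\lambda$. We show that a small rank forces the remainder in \eqref{eq:square} to be of order $\Lambda^2$.

Let $P_-,P_0,P_+$ be the projections of complex $L^2(\R)$ onto functions supported in $u<0$, $0<u<T$ and $u>T$. Regard $\Phi$ as a Fourier multiplier. It is causal, so its adjoint $\Phi^*$ preserves $L^2(-\infty,0)$. The multiplier $\Theta=\Phi^{-1}\Phi^*$ is unitary. The next lemma says that $\Theta$ carries a large subspace from the past into the future, with an exponentially small remainder.

\begin{lemma}\label{lem:packets}
For each $\ell'<\ell^*$ there are $c_0,T>0$ such that, for all large $\Lambda$, some subspace $\mathcal G\subset L^2(-\infty,0)$ of dimension at least $\ell'\Lambda$ satisfies
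\[
\|P_-\Theta g\|\le e^{-c_0\Lambda}\|g\|,\qquad\|P_+\Theta g\|\le\tfrac12\|g\|\qquad(g\in\mathcal G).
\]
\end{lemma}

The proof, in Appendix~\ref{app:packets}, counts wave packets in a region of phase space whose area is \eqref{eq:area}. We also need an elementary fact about causal operators.

\begin{lemma}\label{lem:volterra}
Let $\mathcal V$ be a Hilbert--Schmidt operator on $L^2(0,T)$ whose kernel vanishes for $u'>u$. Suppose that $\|(I+\mathcal V)f\|\le\theta\|f\|$ on a subspace of dimension $d$, where $0<\theta<1$. Then $\|\mathcal V\|_\HS^2\ge d(\log\theta^{-2}-1)$.
\end{lemma}

\begin{proof}
Suppose first that $\mathcal V$ is a strictly lower triangular matrix, and let $s_i$ be the singular values of $I+\mathcal V$. Since $\operatorname{tr}\mathcal V=0$ and $\det(I+\mathcal V)=1$,
\[
\|\mathcal V\|_\HS^2=\sum_i(s_i^2-1)=\sum_i\big(s_i^2-1-\log s_i^2\big).
\]
Every term of the last sum is nonnegative, and at least $d$ of the $s_i$ are at most $\theta$. This proves the matrix case.

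In general, approximate the kernel in $L^2$ by step kernels on a uniform grid that vanish on and above the diagonal cells. Each approximation is a strictly lower triangular matrix on step functions, and is zero on their orthogonal complement. It satisfies the hypothesis with $\theta+o(1)$, so we may pass to the limit.
\end{proof}

Fix $\ell<\ell'<\ell^*$, and take $c_0,T,\mathcal G$ from Lemma~\ref{lem:packets}. Let $\mathcal K:L^2(\R)\to L^2(0,T)$ have kernel $\chi$. By hypothesis, $\mathcal KP_-$ has rank at most $\ell\Lambda$. Define
\[
\mathcal D=(P_0-\mathcal K)\Phi-P_0 .
\]
The row of $\mathcal D$ at time $u$ is convolution with the inverse transform of $D_u$. So its kernel vanishes for $u'>u$, and \eqref{eq:square} gives
\begin{equation}\label{eq:excess}
\|\mathcal D\|_\HS^2=\int_0^T\big(t\mathcal J(t)-V(\lambda)\big)\,du .
\end{equation}

The condition $\mathcal K\Phi^*g=0$ defines a subspace of $\mathcal G$ of dimension $d\ge(\ell'-\ell)\Lambda$. These are past signals that the filter fails to record. For such a $g$, put $W=\Theta g$. Then $\Phi W=\Phi^*g$ is supported in $u<0$, and so $(P_0-\mathcal K)\Phi W=0$. Since $\mathcal DP_+=0$, this says that
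\[
(I+\mathcal DP_0)P_0W=-\mathcal DP_-W .
\]
By Lemma~\ref{lem:packets} and unitarity, $\|P_0W\|\ge\frac12\|g\|$ for large $\Lambda$. Thus either $\|\mathcal D\|_\HS>\Lambda$, or Lemma~\ref{lem:volterra} applies to $\mathcal DP_0$ with $\theta=2\Lambda e^{-c_0\Lambda}$. In the second case,
\[
\|\mathcal D\|_\HS^2\ge(\ell'-\ell)\Lambda\big(2c_0\Lambda-2\log(2\Lambda)-1\big).
\]
In both cases $\|\mathcal D\|_\HS^2\ge\eta_0\Lambda^2$ for large $\Lambda$, where $\eta_0>0$ depends only on $\ell$ and $\ell'$.

By \eqref{eq:excess}, some $t\in[t_0,e^Tt_0]$ has $t\mathcal J(t)\ge V(\lambda)+\eta_0\Lambda^2/T$. The corresponding $n=\lfloor t-s_0\rfloor$ lies in $[N,2e^TN]$, and $n/t\to1$. Since $V(\lambda)\sim\Lambda^2/(2\pi^2)$, inequality \eqref{eq:transfer} proves Proposition~\ref{prop:lower}(ii). This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Reduced Models for the Evaporation of Oil}\label{sec:oil}

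In the linear evaporation process of \cite{vvr}, the remaining mass is $M_n=\int_0^1e^{-wn\tau}\rho_0(w)\,dw$. The initial composition $\rho_0$ is random, with known mean and white fluctuations of strength $\bar\sigma^2$. Thus
\[
\operatorname{Cov}(M_n,M_m)=\bar\sigma^2\int_0^1e^{-w(n+m)\tau}\,dw .
\]
We add measurement noise as before, independent of $\rho_0$. Only two moments of $\rho_0$ are specified, so we consider affine predictors. Let $e_n$ be the mean square error, averaged over both $\rho_0$ and the noise. With the best constant term,
\begin{equation}\label{eq:en}
\frac{e_n}{\sigma^2}=\|h_n\|^2+\lambda\int_0^\tau p_n(e^{-w})^2\,dw,\qquad\lambda=\frac{\bar\sigma^2}{\tau\sigma^2}.
\end{equation}
The signal-to-noise ratio $\lambda$ does not depend on time, and neither does the dimension needed.

\begin{theorem}\label{thm:oil}
(a) For every $\lambda>0$, the best affine predictor from the entire history satisfies
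\[
\lim_{n\to\infty}\frac{ne_n}{\sigma^2}=V(\lambda)=\frac{\operatorname{arccosh}^2(\pi\lambda)}{2\pi^2}+\frac18 .
\]
(b) Let $v_L$ be the infimum of $\limsup_nne_n/\sigma^2$ over filters of dimension at most $L$ with affine readouts. Take $L=\lfloor\ell\log\lambda\rfloor$ and let $\lambda\to\infty$. Then $v_L/V(\lambda)\to1$ if $\ell>\ell^*$, and $\liminf v_L/V(\lambda)>1$ if $\ell<\ell^*$.
\end{theorem}

The function in (a) is closely related to the known growth rate of determinants built from the Hilbert matrix \cite{fg}.

\begin{proof}
For $w\ge\tau$ we have $|p_n(e^{-w})|\le1+\|h_n\|(1-e^{-2\tau})^{-1/2}$. Comparing \eqref{eq:J} with \eqref{eq:en} at fixed $\lambda$ and $\tau$ gives
\[
J_n\le e_n/\sigma^2+C(1+e_n/\sigma^2)e^{-2\tau s_0}.
\]
Since $e^{-2\tau s_0}=o(1/N)$, both lower bounds follow from Proposition~\ref{prop:lower} on letting $N\to\infty$.

For the upper bounds, use Algorithm I with a fixed $E$ and the best constant term. By \eqref{eq:var} and \eqref{eq:bias},
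\[
p_n(e^{-w/n})\longrightarrow\varepsilon(w):=e^{-w}-\int_0^1K(s)e^{-ws}\,ds .
\]
The kernel $K$ is bounded, so \eqref{eq:bias} also gives $|p_n(e^{-w/n})|\le C\min(1,1/w)$ for $w\le n\tau$ and large $n$. By dominated convergence and \eqref{eq:var},
\begin{equation}\label{eq:limit}
\limsup_n\frac{ne_n}{\sigma^2}\le\|K\|^2+\lambda\int_0^\infty\varepsilon(w)^2\,dw=\|K\|^2+\frac1{2\pi}\int_\R|E(-\tfrac12+i\xi)|^2S(\xi)\,d\xi .
\end{equation}
The equality is \eqref{eq:spec} at $t=1$, where $\hat\chi(z)=1-E(z-\frac12)$.

As a function of $K\in L^2(0,1)$, the right side of \eqref{eq:limit} is continuous. By \eqref{eq:square} its minimum is $V(\lambda)$, attained at $\hat\chi=1-1/\Phi$. Polynomials $K$ are dense, and they correspond to $\beta_l=1,2,3,\dots$. This proves (a).

For (b), take $E$ from Lemma~\ref{lem:design} with $\Lambda=(1+3\epsilon)\log\lambda$. Its degree is less than $\ell\log\lambda$ if $\ell>\ell^*$, $\epsilon$ is small and $\lambda$ is large. We have $\|K\|^2\le V_E\sim(1+3\epsilon)^2V(\lambda)$. Since $S\le2\pi\lambda e^{-\pi|\xi|}$, the last term in \eqref{eq:limit} is at most $C\lambda\Lambda e^{-(1-2\epsilon)\Lambda}$ by \eqref{eq:Esmall}, and this tends to zero. Finally let $\epsilon\to0$.
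\end{proof}

\section{Discussion}\label{sec:disc}

Measurement noise changes the form of a good reduced model for slow relaxation. Recent measurements alone are not enough, and the state must hold averages over times comparable to the age of the system. Few such averages are needed. To leading order, one more state is required each time the duration grows by a factor $e^{1/\ell^*}\approx270$. For the random evaporation model the same statement holds with the signal-to-noise ratio in place of the duration.

The authors of \cite{vvr} suggested that the robust parameters of a sloppy model may evolve even when the model is autonomous. With noise, some time dependence is forced on a linear filter. If it is shift-invariant, then $\|h_n\|$ is nondecreasing, and its worst-case error cannot tend to zero. The recursions \eqref{eq:U} supply this dependence using only the age $n$. Their error bounds also hold for signed mixtures of total variation at most one, and for any centered, uncorrelated noise of variance at most $\sigma^2$.

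Our results have three limitations. They are leading order asymptotics, and we have not tested the filters numerically at moderate times. The lower bound on the dimension allows nonlinear readouts but assumes a linear state update. Some restriction is needed, since a single real number can encode the whole history, but we do not know whether smooth, well-conditioned nonlinear updates can lower the threshold. Finally, for $\ell<\ell^*$ we have shown that a constant factor is lost, and have not determined that factor.

\appendix

\section{The Bias of a Hausdorff Filter}\label{app:rice}

Assume that $|E|\le1$ on $\re z\ge-\frac12$. Let $n\ge1$, $0<v\le1$, and $z=d+i\xi$ with $d=\pm\frac12$. Closing the contour to the right gives the Rice integral
\[
\sum_{j=0}^n\binom nj(-v)^jE(j)=\mathbf 1_{\{d>0\}}E(0)+\frac1{2\pi}\int_\R\frac{n!\,v^zE(z)}{\prod_{j=0}^n(j-z)}\,d\xi .
\]
Put $\omega(\xi)=n!/\prod_{j=0}^n|j-z|$. Stirling's formula gives $\omega(0)\le Cn^d$. For either sign of $d$, the numbers $|j-d|$ include $\frac12,\frac32,\dots,n-\frac12$. The product formula for $\cosh$ and the bound $\sum_{j\ge n}(j+\frac12)^{-2}\le1/n$ give
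\[
\frac{\omega(0)^2}{\omega(\xi)^2}\ge\prod_{j=0}^{n-1}\Big(1+\frac{\xi^2}{(j+\frac12)^2}\Big)\ge e^{-\xi^2/n}\cosh\pi\xi .
\]
Thus $\omega(\xi)\le Cn^de^{-\pi|\xi|/2}$ for $|\xi|\le\sqrt n$.

Every factor $|j-z|$ increases with $|\xi|$. Using the factors $j=0,1$ for decay, we get $\omega(\xi)\le C\omega(\sqrt n)\,n/\xi^2$ for $|\xi|\ge\sqrt n$. The integral of $\omega$ over this range is at most $Cn^de^{-\sqrt n}$.

The sum is therefore at most $|E(0)|+C(nv)^d(\Delta_E+e^{-\sqrt n})$ in modulus. Choose $d=\frac12$ if $nv\le1$, and $d=-\frac12$ otherwise. At $v=0$ the sum is $E(0)$. \qed

\section{Discretizing the Charge}\label{app:charge}

We prove Lemma~\ref{lem:design}. By uniform continuity of $\psi$, choose $0<\delta<1$ such that
\begin{equation}\label{eq:delta}
\re G(x+iy)\ge\psi(y)-\epsilon\qquad(0<x\le2\delta,\ y\in\R).
\end{equation}
The function $G_\delta(z)=G(z+\delta)$ is analytic off the segment $-\delta+i[-1,1]$, and it vanishes at infinity. Let $\mathcal C$ be the circle with radius $\varrho$ and center $z_0=-\varrho-\delta/2$. For large $\varrho$ it encloses the segment.

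Write $G_\delta(z_0+\varrho w)=\sum_{k\ge1}g_kw^{-k}$ for $|w|\ge1$. The $g_k$ are real. On $\mathcal C$, where $w=e^{i\theta}$, define the signed measure
\[
dm=-\frac1{2\pi}\,d(\im G_\delta)=\frac1{2\pi}\sum_{k\ge1}kg_k\cos k\theta\,d\theta .
\]
It is conjugation-invariant and has total mass zero. Expanding the logarithm gives
\begin{equation}\label{eq:balayage}
\int_{\mathcal C}\log\Big(1-\frac{\zeta'-z_0}{\zeta-z_0}\Big)\,dm(\zeta')=-\frac12G_\delta(\zeta)\qquad(\zeta\text{ outside }\mathcal C).
\end{equation}

To estimate $\|m\|$, parametrize $\mathcal C$ by arclength $s\in(-\pi\varrho,\pi\varrho)$ from the point $-\delta/2$. As $\varrho\to\infty$, the circle converges locally to the line $-\delta/2+is$. The point with parameter $s$ is at distance at least $2|s|/\pi$ from $-\delta/2$, and $G'(z)=O(|z|^{-2})$ at infinity. Dominated convergence gives
\[
\lim_{\varrho\to\infty}\|m\|=\frac1{2\pi}\int_\R|\re G'(\delta/2+is)|\,ds\le\frac1{2\pi^2}\int_\R\big|\log|1-y^{-2}|\big|\,dy=2\ell^* .
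\]
The inequality holds because $\re G'$ is the Poisson integral of $-\pi^{-1}\log|1-y^{-2}|$, by \eqref{eq:G}. The last equality is \eqref{eq:area}. Fix $\varrho$ so large that $\kappa=\|m\|/2\le\ell^*+\epsilon$, and write the Jordan decomposition as $m=\kappa(m_a-m_b)$.

Now let $a_l,b_l$ be as in the lemma, and put $\zeta=(z+\frac12)/\Omega$. Weak convergence and \eqref{eq:balayage} give
\[
\log E(z)=-\frac\Lambda2\big[G_\delta(\zeta)+e(\zeta)\big].
\]
Here $e$ is analytic on $|\zeta-z_0|>\varrho+\delta/4$, a region that contains the closed right half-plane. It tends to zero uniformly there as $\Lambda\to\infty$. It also vanishes at infinity and is real on the real axis. By Cauchy's estimates at infinity,
\[
e(\zeta)=e_1/\zeta+o(1)|\zeta|^{-2}\quad\text{for large }|\zeta|,\qquad e_1\in\R,\quad e_1=o(1).
\]
Consequently $|\re e(iy)|\le o(1)/(1+y^2)$ on the whole imaginary axis. On the other hand, the Poisson formula gives $\re G_\delta(iy)\ge c/(1+y^2)$. Hence $|E|\le1$ on $\re z=-\frac12$ for large $\Lambda$, and the maximum principle extends this to the half-plane.

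Since $G_\delta(\zeta)\sim1/(\pi\zeta)$ at infinity,
\[
V_E=\lim_{z\to\infty}z(1-E(z))=\frac{\Lambda\Omega}2\Big(\frac1\pi+e_1\Big)\sim\frac{\Lambda^2}{2\pi^2}.
\]
For $|d|\le\frac12$ and large $\Lambda$, \eqref{eq:delta} gives $\log|E(d+i\xi)|\le-\frac\Lambda2[\psi(\xi/\Omega)-2\epsilon]$. The first bound in \eqref{eq:Esmall} follows because $\Lambda\psi(\xi/\Omega)+\pi|\xi|\ge\Lambda$. For the second, integrate the first over $|\xi|\le\Omega$ and use $|E|\le1$ elsewhere. \qed

\section{Counting Wave Packets}\label{app:packets}

We prove Lemma~\ref{lem:packets}. Throughout, $\Omega=\Lambda/\pi$ and $z=\Omega(x+iy)$.

\paragraph{Continuation of the multiplier.}
On the imaginary axis $\bar\Phi=(1+S)/\Phi$. Hence
\[
\Theta(z)=\Big(1+\frac{\pi\lambda}{\cos\pi z}\Big)\Phi(z)^{-2},
\]
which is analytic for $x>0$, $y\ne0$. If $\Omega|y|\ge1$, then $|\cos\pi z|\ge\sinh(\Lambda|y|)\ge e^{\Lambda|y|}/3$. The first factor is then at most $Ce^{\Lambda\psi(y)}$ in modulus. Also $\log(1+S(\xi))\ge\Lambda\psi(\xi/\Omega)$, so the Poisson formula gives $\log|\Phi(z)|^2\ge\Lambda\re G(x+iy)$. Using \eqref{eq:G}, we obtain
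\begin{equation}\label{eq:theta}
|\Theta(z)|\le Ce^{\Lambda[\psi(y)-\re G(x+iy)]}=C\exp\Big(\Omega\int_0^x\log|1+(x'+iy)^{-2}|\,dx'\Big).
\end{equation}

\paragraph{A single packet.}
Consider the open region
\[
\mathcal A=\{(u_0,y_0):\ y_0\ne0,\ |1-y_0^{-2}|<e^{u_0}<1\}.
\]
It lies in $|y_0|>1/\sqrt2$ and has area $2\pi^2\ell^*$, by \eqref{eq:area}. Choose $\ell'<\ell''<\ell^*$ and a compact set $\mathcal A_0\subset\mathcal A$ of area greater than $2\pi^2\ell''$. By compactness there is $0<\rho<\frac12$ such that, for all $(u_0,y_0)\in\mathcal A_0$,
\begin{equation}\label{eq:rect}
u_0\le-\rho,\qquad\log|1+(x+iy)^{-2}|\le u_0-\rho\quad\text{for }0\le x\le\rho,\ |y-y_0|\le\rho .
\end{equation}
On this rectangle $|y|>1/5$, so \eqref{eq:theta} applies for large $\Lambda$. Define the unit vectors
\[
\varphi(u)=\varphi_{u_0,y_0}(u)=(\Omega/\pi)^{1/4}e^{-\Omega(u-u_0)^2/2}e^{i\Omega y_0u}.
\]
Their transforms $\hat\varphi(z)=\int\varphi(u)e^{-zu}\,du$ satisfy
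\[
|\hat\varphi(z)|=(4\pi/\Omega)^{1/4}\exp\Big(\Omega\big[-xu_0+\tfrac12x^2-\tfrac12(y-y_0)^2\big]\Big).
\]
By \eqref{eq:theta} and \eqref{eq:rect}, on the rectangle we have
\[
|\Theta\hat\varphi|\le C\exp\Big(\Omega\big[-\rho x+\tfrac12x^2-\tfrac12(y-y_0)^2\big]\Big).
\]
This is at most $Ce^{-\Omega\rho^2/2}$ on the three sides $x=\rho$ and $y=y_0\pm\rho$.

In the inversion formula $(\Theta\varphi)(u)=(2\pi i)^{-1}\int_{i\R}\Theta\hat\varphi\,e^{zu}\,dz$, replace the segment $|y-y_0|\le\rho$ by these three sides. The norm of $e^{zu}$ in $L^2(-\infty,0)$ is $(2\re z)^{-1/2}$, which is integrable along them. By Minkowski's inequality they contribute $O(\Omega^{1/2}e^{-\Omega\rho^2/2})$ to $\|P_-\Theta\varphi\|$. The rest of the axis contributes $O(e^{-\Omega\rho^2/2})$, by Plancherel and $|\Theta|=1$. Also $\|(I-P_-)\varphi\|\le e^{-\Omega\rho^2/2}$, because $u_0\le-\rho$.

Set $c_0=\rho^2/16$ and
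\[
\mathcal Q=(I-P_-)+\Theta^*P_-\Theta\ge0 .
\]
We have shown that $\langle\varphi,\mathcal Q\varphi\rangle\le e^{-4c_0\Lambda}$ for large $\Lambda$, uniformly on $\mathcal A_0$.

\paragraph{A subspace of packets.}
Let $Q$ be the spectral projection of $\mathcal Q$ for the interval $[0,e^{-3c_0\Lambda}]$. Then $\|Q\varphi\|^2\ge1-e^{-c_0\Lambda}$ on $\mathcal A_0$. Plancherel's theorem in $y_0$ gives the resolution of the identity
\[
\frac\Omega{2\pi}\iint_{\R^2}|\langle f,\varphi_{u_0,y_0}\rangle|^2\,du_0\,dy_0=\|f\|^2 .
\]
Summing over an orthonormal basis of the range of $Q$, we find for large $\Lambda$ that
\[
\operatorname{rank}Q\ge\frac\Omega{2\pi}\iint_{\mathcal A_0}\|Q\varphi_{u_0,y_0}\|^2\,du_0\,dy_0\ge\frac{\Lambda|\mathcal A_0|}{2\pi^2}(1-e^{-c_0\Lambda})\ge\ell''\Lambda .
\]
For $f$ in this range, both $\|f-P_-f\|$ and $\|P_-\Theta f\|$ are at most $e^{-3c_0\Lambda/2}\|f\|$. Thus $P_-$ is injective on the range, and $g=P_-f$ satisfies $\|P_-\Theta g\|\le e^{-c_0\Lambda}\|g\|$ for large $\Lambda$.

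\paragraph{Restriction to a finite window.}
The operator $\Theta-I$ is convolution with some $\vartheta\in L^2(\R)$. Therefore
\[
\|P_+\Theta P_-\|_\HS^2=\int_T^\infty(u-T)|\vartheta(u)|^2\,du\le\frac1T\int_\R u^2|\vartheta(u)|^2\,du=\frac1{2\pi T}\int_\R|\partial_\xi\Theta(i\xi)|^2\,d\xi .
\]
Up to sign, the phase of $\Theta$ is the Hilbert transform of $\log(1+S)$. The Hilbert transform is an isometry that commutes with differentiation, and $|S'|\le\pi S$. The last integral thus equals
\[
\int_\R\Big(\frac{S'}{1+S}\Big)^2d\xi\le\pi^2\int_\R\min(1,S)\,d\xi\le C\Lambda .
\]
It follows that at most $C\Lambda/T$ singular values of $P_+\Theta P_-$ exceed $\frac12$, with $C$ absolute. Choose $T$ so that $C/T<\ell''-\ell'$. Let $\mathcal G$ consist of the vectors in $P_-\operatorname{ran}Q$ that are orthogonal to the corresponding right singular vectors. It has dimension at least $\ell'\Lambda$ and satisfies both required bounds. \qed

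\end{document}
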